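\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,enumerate,amssymb,amsthm}

\title{Abelian Singer groups of balanced configurations are almost always conjugate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\B{\mathcal{B}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\H{\mathcal{H}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\dev}{Dev}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGaL}{P\Gamma L}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\sg}[1]{\langle{#1}\rangle}

\begin{document}

\maketitle

\begin{abstract}
We show that the abelian groups acting regularly on the points and lines of a connected balanced configuration are all conjugate, except for certain quadratic configurations of odd prime power order, which have at most two classes. We also determine the automorphism group of every connected cyclic balanced configuration.
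\end{abstract}

\section{Introduction}

Let $G$ be a finite group. A \emph{Cayley object} of $G$ is a relational structure on the set $G$ preserved by the right translations. The group $G$ has the \emph{CI-property} for a class of such objects if any two isomorphic members of the class are isomorphic via an automorphism of $G$. Few cyclic groups have this property for all objects \cite{P87}, or even for digraphs \cite{M97}; see \cite{DM26} for recent work. In contrast, Koike, Kov\'acs, Maru\v si\v c and Muzychuk \cite{KKMM} proved that all cyclic groups have it for balanced configurations, and they asked which other groups do. Here we pass from cyclic groups to arbitrary abelian groups.

A \emph{balanced configuration} $X=(\Omega,\B)$ is a finite system of points and lines with $k\ge3$ points on each line, $k$ lines through each point, and at most one line through two distinct points. It is \emph{connected} if its incidence graph is. A subset $S$ of an abelian group $G$, with $|S|=k\ge 3$, is a \emph{Sidon set} if its $k(k-1)$ nonzero differences are distinct. Its \emph{development} $\dev(S)$ is the balanced configuration with point set $G$ and lines $\ell_y=S-y$, $y\in G$. This is connected if and only if $S-S$ generates $G$, and then we call $S$ \emph{generating}. Sidon sets $S\subseteq G$ and $T\subseteq H$ are \emph{equivalent} if some isomorphism $G\to H$ takes $S$ to a translate of $T$.

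We call $S$ \emph{quadratic} if, after a translation, $0\in S$ and $S$ is a transversal of a subgroup $W\le G$ for which
\[
x*y=\sigma(x+y)-\sigma(x)-\sigma(y)
\]
is a biadditive map $V\times V\to W$. Here $V=G/W$, and $\sigma(x)$ is the element of $S$ in the coset $x$. The parabola in $\F_q^2$, $q$ odd, is an example. Our main result is the following.

\begin{thm}\label{main}
Let $S\subseteq G$ and $T\subseteq H$ be generating Sidon sets in finite abelian groups with $\dev(S)\cong\dev(T)$. Then $G\cong H$. Moreover, $S$ and $T$ are equivalent unless $G$ is elementary abelian of odd order and $S$ is quadratic. In that case the sets $T$ with $\dev(T)\cong\dev(S)$ form at most two equivalence classes.
\end{thm}

\begin{cor}\label{CI}
\begin{enumerate}[(i)]
\item Every abelian group with a nontrivial cyclic Sylow subgroup has the CI-property for connected balanced configurations.
\item The cyclic groups and the groups $\Z_{2^e}\times\Z_{2^e}\times\Z_m$, $m$ odd, have the CI-property for all balanced configurations.
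\item If a finite group has the CI-property for balanced configurations, then its Sylow subgroups of odd order are cyclic. Thus an abelian group of odd order has this property if and only if it is cyclic.
\end{enumerate}
\end{cor}

\begin{rem}
Theorem~\ref{main} was known for cyclic groups \cite{KKMM} and for projective planes \cite{J08}; see \cite{KK14} for related work on $k=3$. For sets coming from commutative semifields it corresponds to results of Coulter and Henderson \cite{CH08} and Zhou \cite{Z13}. The exception cannot be removed. There are isotopic commutative semifields of odd order whose planar functions are inequivalent \cite{MP12,ZP13}, and the graphs of these functions are inequivalent Sidon sets with isomorphic developments.
\end{rem}

A \emph{Singer group} of $X$ will mean an abelian subgroup of $\aut X$ which is regular on both $\Omega$ and $\B$. Choosing a point and a line identifies a configuration with Singer group $G$ with the development of a Sidon set in $G$. As in Babai's criterion \cite{B77}, two Singer groups give equivalent sets if and only if they are conjugate in $\aut X$. We prove that there is usually only one Singer group. Let $A(q)$ be the configuration formed by the nonzero vectors of $\F_q^2$ and the affine lines missing the origin.

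\begin{thm}\label{main2}
Let $S$ be a generating Sidon set in a finite abelian group $G$, and let $X=\dev(S)$. Then one of the following holds.
\begin{enumerate}[(i)]
\item $G$ is the only Singer group of $X$; in particular, $G\trianglelefteq\aut X$.
\item $X\cong\PG(2,q)$, and $G$ is a Singer cyclic subgroup of $\PGL_3(q)$.
\item $X\cong A(q)$, $q\ge3$, and $G$ is a Singer cyclic subgroup of $\GL_2(q)$.
\item $S$ is equivalent to $\{0,1,9,11\}\subset\Z_{14}$.
\item $S$ is quadratic.
\end{enumerate}
\end{thm}

The group $G$ is not normal in cases (ii)--(iv). The configuration in (iv) consists of the points and lines of $\PG(2,4)$ outside a Baer subplane. Cyclic groups have no generating quadratic sets (Lemma~\ref{quad}), so we obtain the following.

\begin{cor}
Let $S$ be a generating Sidon set in $\Z_n$. Unless $\dev(S)$ is $\PG(2,q)$, $A(q)$ or the configuration in {\rm(iv)}, its automorphisms are exactly the maps $x\mapsto mx+c$ with $m\in\Z_n^*$ and $mS$ a translate of $S$.
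\end{cor}

Theorem~\ref{main2} extends to configurations Ott's theorem \cite{O75} that a finite projective plane with two cyclic Singer groups is Desarguesian (see Ho \cite{H98} for abelian groups). The proof depends on the classification of finite simple groups through a theorem of Li \cite{L03}, but does not use the theorem of \cite{KKMM}. Section~2 collects some lemmas. Theorem~\ref{main2} is proved in Section~3, and Theorem~\ref{main} and Corollary~\ref{CI} in Section~4.

\section{Preparatory lemmas}

We keep the notation of Theorem~\ref{main2} and identify $G$ with its group of translations. Since $x\in\ell_y$ if and only if $x+y\in S$, points and lines play symmetric roles. We often use that a regular abelian permutation group is its own centralizer.

An automorphism which normalizes $G$ and fixes the point $0$ acts on the points as some $\mu\in\aut G$, and on the lines as $\ell_y\mapsto\ell_{\mu(y)+c}$ for some $c\in G$. The lines through $0$ are the $\ell_s$ with $s\in S$, so the map $y\mapsto\mu(y)+c$ permutes $S$. As $S$ is generating,
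\begin{equation}\label{faith}
\text{the stabilizer of $0$ in $N_{\aut X}(G)$ acts faithfully on $S$.}
\end{equation}

The first lemma is a variant of \cite[Lemma~2.3]{KKMM}.

\begin{lem}\label{flag}
Let $Z\le G$, and let $g\in\aut X$ centralize $Z$.
\begin{enumerate}[(i)]
\item If $\alpha\in\beta\in\B$, and $g$ fixes $\alpha$ and the orbit $\beta^Z$, then $g$ fixes $\beta$. The dual statement also holds.
\item If $g$ fixes every $Z$-orbit on $\Omega$ and on $\B$, then $g\in Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\beta^g=\beta^z$ with $1\ne z\in Z$. Then $\alpha$ and $\alpha^{z^{-1}}$ are distinct points of $\beta$ fixed by $g$. Hence $\beta^g=\beta$, a contradiction.

(ii) After multiplying by an element of $Z$, we may assume that $g$ fixes a point. Then $g=1$ by (i) and connectivity.
\end{proof}

\begin{lem}\label{quad}
Let $S$ be quadratic. Then $x*y\neq0$ whenever $x,y\ne0$. For some prime $p$, both $V$ and $W$ are elementary abelian $p$-groups. The group $G$ is not cyclic, and it is elementary abelian if $p$ is odd.
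\end{lem}

\begin{proof}
If $x*y=0$, then $\sigma(x+y)-\sigma(x)=\sigma(y)-\sigma(0)$, so $x=0$ or $y=0$. Take $x$ of prime order $p$. Then $x*(py)=0$ for all $y$, so $pV=0$. Let $W_0\le W$ be generated by the products. Then $\sigma$ induces a surjective homomorphism $V\to G/W_0$, whence $W_0=W$ and $pW=0$. The remaining claims follow from $|W|\ge|V|\ge3$ and $p\sigma(x)=-\binom p2\,x*x$.
\end{proof}

The ring in the next proof is that of Caranti, Dalla Volta and Sala \cite{CDS06}.

\begin{lem}\label{norm}
Suppose that a Singer group $H\ne G$ normalizes $G$. Then $S$ is quadratic with $W=G\cap H$. The stabilizer $M$ of $0$ in $GH$ is abelian, regular on $S$, and centralizes $G/W$. Also, $C_G(e)=W$ for all $1\neq e\in M$.
\end{lem}

\begin{proof}
Assume that $0\in S$. The element of $H$ taking $0$ to $a$ has the form $h_a(x)=x+a+ax$, where $x\mapsto ax$ is an endomorphism of $G$. From $h_a(x)=h_x(a)$ and $h_ah_b=h_{a+b+ab}$ we see that $G$ is a commutative associative ring. Every map $\mu_a\colon x\mapsto x+ax$ is injective, so this finite ring has no nonzero idempotent and is therefore nilpotent. Its annihilator is $W=G\cap H\ne G$. The group $M=\{\mu_a:a\in G\}\cong H/W$ is abelian of order $|G/W|$, and $\mu_a$ acts on $S$ as $f_a(s)=s+as+c_a$, where $c_a=f_a(0)\in S$.

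We claim that if $a\notin W$ and $aG\subseteq W$, then $s\mapsto as$ is injective on $S$. Suppose that $as=at$ with $s\ne t$. Then $f_a(s)-s=f_a(t)-t$, so $f_a(s)=s$ by the Sidon property, and $c_a\in W$. For any $r\in S$ we now have $\delta=f_a(r)-r\in W$, and $f_a(r+\delta)=r+2\delta$. Thus $r,r+\delta,r+2\delta\in S$, which forces $\delta=0$. By \eqref{faith}, $a\in W$, a contradiction.

By nilpotency such an element $a$ exists. It annihilates $I=W+G^2$, so $S$ maps injectively to $G/I$. Each $f_b$ induces a translation of $G/I$, so $M$ is semiregular on $S$ by \eqref{faith}. Hence
\[
|G/W|=|M|\le|S|\le|G/I|\le|G/W|.
\]
Thus $G^2\subseteq W$, the set $S$ is a transversal of $W$, and $M$ is regular on $S$. The claim now applies to every $a\notin W$ and gives $C_G(\mu_a)=W$.

Finally, given $y\in G/W$, choose $a$ with $c_a=\sigma(y)$. Then $\sigma(x+y)=f_a(\sigma(x))$, so $x*y=a\sigma(x)$. This is additive in $x$, and by symmetry also in $y$.
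\end{proof}

We need the almost simple case of \cite[Theorem~1.1]{L03}.

\begin{thm}[Li]\label{Li}
Let $T$ be a nonabelian simple group, and let $T\trianglelefteq TF\le\aut T$ be a primitive permutation group in which $F$ is an abelian regular subgroup. Then one of the following holds.
\begin{enumerate}[(i)]
\item $T=A_m$, in its natural action.
\item $T=\PSL_d(q)$, acting on the points of $\PG(d-1,q)$. Either $F$ is a Singer cyclic subgroup and $TF=\PGL_d(q)$, or $TF=\PGaL_2(8)$.
\item $TF$ is $\PSL_2(11)$, $M_{11}$, $M_{12}$ or $M_{23}$, of degree $11$, $11$, $12$ or $23$, respectively.
\end{enumerate}
\end{thm}

All these groups are $2$-transitive. The facts we use about the groups in (iii) can be found in \cite{Atlas}.

\section{The proof of Theorem~\ref{main2}}

Assume that neither (i) nor (v) holds. By Lemma~\ref{norm}, no other Singer group normalizes $G$, so $G$ is not normal in $\aut X$. Choose a minimal subgroup $K$ with $G\le K\le\aut X$ in which $G$ is not normal. Put $N=N_K(G)$ and $Z=Z(K)\le G$.

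Every proper subgroup of $K$ containing $G$ lies in $N$. If $g\in K\setminus N$, then $G^g\not\le N$, so $K=\sg{G,G^g}$ and $G\cap G^g=Z$. Writing bars for images in $K/Z$, we obtain:
\begin{equation}\label{TI}
\text{the normalizer of any nontrivial subgroup of $\bar G$ lies in $\bar N$.}
\end{equation}
In particular, $\bar G$ contains no nontrivial normal subgroup of $\bar K$. Also, $\bar K$ is not nilpotent, since its maximal subgroup $\bar N$ is not normal.

We call the $Z$-orbits \emph{classes}, and denote the sets of point classes and line classes by $\bar\Omega$ and $\bar\B$. The group $\bar G$ is regular on both. Two classes are \emph{incident} if they contain an incident point and line.

\begin{lem}\label{L1}
\begin{enumerate}[(i)]
\item Every abelian normal subgroup of $\bar K$ lies in $\bar N$.
\item $\bar K$ is faithful on each of $\bar\Omega$ and $\bar\B$. In particular, $C_{\bar K}(\bar G)=\bar G$.
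\end{enumerate}
\end{lem}

\begin{proof}
(i) Otherwise $\bar K=L\bar G$ with $L$ abelian and normal. Then $L\cap\bar G$ is central, hence trivial. As $\bar K$ is not nilpotent, the subgroup $[L_p,\bar G_{p'}]$ is nontrivial for some prime $p$. Let $L_0$ be a minimal normal subgroup of $\bar K$ inside it. By coprime action, $\bar G$ does not centralize $L_0$. Since $L_0\cap\bar G=1$, this gives $L_0\not\le\bar N$, so $\bar K=L_0\rtimes\bar G$.

The group $\bar G$ is irreducible on $L_0$, and faithful by \eqref{TI}. Hence it is a $p'$-group, and $L_0$ is the only subgroup of $\bar K$ of order $|\bar K:\bar G|$. Thus $L_0$ is the stabilizer of every point class and every line class, contrary to Lemma~\ref{flag}(ii).

(ii) Let $J$ and $J'$ be the kernels of $K$ on $\bar\Omega$ and $\bar\B$. On each point class $J$ acts as $Z$ does, so $J$ is abelian. By (i), $[J,G]\le J\cap G=Z$. The conjugates of $G$ generate $K$, so $\bar J$ is central in $\bar K$, and so is $\bar J'$. Hence any $j\in J$ acts on $\bar\B$ as some $x\in G$. Then $\bar x\in\bar J\bar J'$ is central, so $x\in Z$. Therefore $j\in J\cap J'=Z$ by Lemma~\ref{flag}(ii). Dually, $J'=Z$.
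\end{proof}

Let $a\ne a'$ be point classes, and let $\Lambda(a,a')$ be the set of line classes incident with both. For $\alpha\in a$ we have $K_\alpha\cong\bar K_a$, so we may regard $U=\bar K_a\cap\bar K_{a'}$ as a subgroup of $K_\alpha$. Each $u\in U$ then acts on $a'$ as an element $\theta(u)\in Z$. This defines a homomorphism $\theta\colon U\to Z$.

\begin{lem}\label{L2}
The stabilizer in $U$ of each member of $\Lambda(a,a')$ is $\ker\theta$.
\end{lem}

\begin{proof}
Let $b\in\Lambda(a,a')$. Some line $\beta\in b$ contains $\alpha$, and it also contains a point $\alpha'\in a'$. If $\theta(u)=1$, then $u$ fixes $\alpha$ and $\alpha'$, hence $\beta$. If $u$ fixes $b$, then by Lemma~\ref{flag}(i) it fixes $\beta$, and then $\alpha'$.
\end{proof}

\begin{lem}\label{L3}
Suppose that $\bar K$ is $2$-transitive on $\bar\Omega$ and on $\bar\B$.
\begin{enumerate}[(i)]
\item If the two actions are inequivalent, then no line contains two points of one class.
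\item If they are equivalent, then only the identity of $\bar K$ fixes three point classes.
\item If both are the natural action of $\bar K=\PGL_2(q)$, $q\ge3$, then case {\rm(iii)} of Theorem~\ref{main2} holds.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If a line $\beta\in b$ contains two points of a class $a$, then the stabilizer of either point fixes $\beta$. Comparing orders gives $\bar K_a=\bar K_b$.

(ii) Identify $\bar\B$ with $\bar\Omega$. By connectivity and $2$-transitivity, $a$ and $b$ are incident whenever $a\ne b$. So $\Lambda(a,a')$ contains all classes other than $a$ and $a'$, and Lemma~\ref{L2} applies.

(iii) Identify both sets of classes with $\F_q\cup\{\infty\}$. For $(a,a')=(\infty,0)$, the group $U$ consists of the maps $u_t\colon b\mapsto tb$, $t\in\F_q^*$. By Lemma~\ref{L2}, the homomorphism $\iota(t)=\theta(u_t)$ is injective, and $U\ne1$ fixes no member of $\Lambda(\infty,0)$. Hence $a$ and $b$ are incident only if $a\ne b$. As in (i), no line contains two points of one class.

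Choose representatives $\alpha_a$ and $\beta_b$ of the classes. For $a\ne b$, define $c(a,b)\in Z$ by $\alpha_a^{c(a,b)}\in\beta_b$. The element
\[
\rho_c(a,a';b,b')=c(a,b)\,c(a',b')\,c(a,b')^{-1}c(a',b)^{-1}
\]
does not depend on the representatives, so the function $\rho_c$ is $\bar K$-invariant. Applying $u_t$ to the line of class $b$ through $\alpha_\infty$ gives $\rho_c(\infty,0;b,tb)=\iota(t)$. Let the vector $v_a\in\F_q^2$ represent $a$, and put $c_0(a,b)=\iota(\det(v_a,v_b))$. Then $\rho_{c_0}$ is invariant and takes the same values at $(\infty,0;b,tb)$, so $\rho_c=\rho_{c_0}$.

Put $h=c/c_0$. Then $D(a,a')=h(a,b)/h(a',b)$ is independent of $b\notin\{a,a'\}$. There are at least four classes, so $D(a,a')D(a',a'')=D(a,a'')$. It follows that $h(a,b)$ is the product of a function of $a$ and a function of $b$. After changing the representatives we may therefore assume that $c=c_0$. Now $Z=\iota(\F_q^*)$ by connectivity, and
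\[
\alpha_a^{\iota(s)}\mapsto s^{-1}v_a,\qquad \beta_b^{\iota(t)}\mapsto\{v:\det(v,v_b)=t^{-1}\}
\]
is an isomorphism $X\to A(q)$ taking $Z$ to the group of scalars. Each element of $G$ acts on the classes as an element of $\GL_2(q)$, so $G\le\GL_2(q)$ by Lemma~\ref{flag}(ii). Being abelian and regular on the nonzero vectors, $G$ is a Singer cyclic subgroup.
\end{proof}

For the next two lemmas, assume that $\bar K$ has a nontrivial abelian normal subgroup $L$. This leads to a partial spread with a group generated by shears, as in \cite{H72}.

Let $Y$ be the core of $N$ in $K$, and put $F=Y\cap G$. By Lemma~\ref{L1} and \eqref{TI}, $1\ne[L,\bar G]\le\bar F$. Thus $Z<F<G$. Fix $g\in K\setminus N$ and put $H=G^g$. Since $[Y,G]\le F$ and $[Y,H]\le F^g$, the subgroup $E=FF^g$ is normal in $K$, and $[F,F^g]\le Z$. We write $V=\bar E=\bar F\oplus\bar F^g$ additively. Let $\Sigma$ be the set of conjugates of $\bar F$. Any two of its members are complementary in $V$.

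For $x\in G$, define $d_x\colon V\to\bar F$ by $d_x(v)=v^x-v$. Then
\begin{equation}\label{ker}
\ker d_x=\bar F\quad\text{for all }x\in G\setminus F.
\end{equation}
Indeed, if $x$ fixes a nonzero element of $\bar F^g$, then $x\in N^g$ by \eqref{TI}, so $d_x(\bar F^g)\le\bar F\cap\bar F^g=0$. Then $x$ centralizes $V$, and \eqref{TI} gives $x\in Y\cap G=F$.

The map $x\mapsto d_x$ is a homomorphism with kernel $F$. By \eqref{ker}, $V$ and $G/F$ are elementary abelian $p$-groups for one prime $p$. Put $q=|G/F|$ and $Q=|\bar F|$, so that $q\le Q$. The subgroups $\bar F$ and $\bar F^{gx}$, $x\in G/F$, are $q+1$ distinct members of $\Sigma$.

\begin{lem}\label{L4}
We have $q=Q$, and $V$ is regular on both $\bar\Omega$ and $\bar\B$.
\end{lem}

\begin{proof}
The stabilizer $V_a$ of a point class or line class $a$ meets each member of $\Sigma$ trivially. If $V_a=0$ for some $a$, then $Q^2\le qQ$, so $q=Q$. Then $\Sigma$ covers $V$, all the stabilizers are trivial, and we are done. So suppose that all of them are nontrivial. By \eqref{ker},
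\begin{equation}\label{disj}
V_a\cap V_a^x=0\quad\text{for }x\in G\setminus F.
\end{equation}
As $V$ is abelian, it follows that $a^V=a^F$. Hence $V_a$ is a complement to every member of $\Sigma$.

Let $p$ be odd. Identify $V$ with $\bar F\times\bar F$ so that $\bar F^g$ is the first factor, $\bar F$ is the second, and $V_a$ is the diagonal. Then $G$ and $H$ act by the maps
\[
(u,w)\mapsto(u,w+Au),\ A\in\mathcal A,\qquad (u,w)\mapsto(u+Cw,w),\ C\in\mathcal C,
\]
respectively, where $\mathcal A$ and $\mathcal C$ are additive groups of matrices. Both $G$ and $H$ are transitive on the $K$-conjugates of $V_a$. So every matrix in $1+\mathcal A$ is invertible, and $(1+\mathcal A)^{-1}=1+\mathcal C$. For $A\in\mathcal A$ we obtain
\[
(1-A^2)^{-1}=\tfrac12\bigl((1+A)^{-1}+(1-A)^{-1}\bigr)\in1+\mathcal C,
\]
whence $A^2\in\mathcal A$. Thus $\mathcal A$ is closed under $(A,A')\mapsto AA'+A'A$, and so under positive powers. A nonzero $A\in\mathcal A$ is invertible by \eqref{ker}, so $1\in\mathcal A$. Then $0\in1+\mathcal A$, a contradiction.

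Let $p=2$. Commutation in $E$ defines a bilinear map $\omega\colon V\times V\to Z$. It is trivial on $\bar F$ and on each stabilizer $V_a$. Fix a point $\alpha\in a$, and identify $V_a$ with $E_\alpha$. For a line $\beta\in b$ through $\alpha$, put
\[
D_\beta=V_a\cap V_b,\qquad R_\beta=(V_a+V_b)\cap\bar F.
\]
Then $|D_\beta||R_\beta|=Q$ and $\omega(D_\beta,R_\beta)=1$. Moreover,
\begin{equation}\label{aniso}
\omega(e,r)\ne1\quad\text{if $e\in V_a\setminus D_\beta$ and $0\ne r\in R_\beta$.}
\end{equation}
To see this, note that some element of $E_\alpha$ takes $\beta$ to $\beta^f$, where $f\in F$ and $\bar f=r$. So $\alpha^{f^{-1}}\in\beta$. If $e$ commuted with $f$, it would fix two points of $\beta$, and hence lie in $D_\beta$.

By connectivity there are lines $\beta$ and $\beta'=\beta^x$ through $\alpha$ with $x\in G\setminus F$. Write $D,R$ and $D',R'$ for their subspaces, and assume that $|D'|\le|D|$. We have $d_x(D)\le R'$, and $D\cap D'=0$ by \eqref{disj}. If $D'=0$, put $D^*=V_a$ and $R^*=0$. If $D'\ne0$, put $D^*=D$ and $R^*=R$. In the latter case, \eqref{aniso} for $\beta'$ and a nonzero $e\in D$ gives $R\cap R'=0$, and hence $|D||D'|=Q$. In both cases
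\[
V_a=D^*\oplus D',\quad \bar F=R^*\oplus R',\quad \omega(D^*,R^*)=1,\quad d_x(D^*)\le R'.
\]

Let $r'$ be the $R'$-component of $\bar x^2\in\bar F$. A nonzero $e\in D^*$ is an involution, so it commutes with $xx^e=x^2[x,e]$. Thus $\omega(e,r'+d_x(e))=1$, and $d_x(e)=r'$ by \eqref{aniso}. As $d_x$ is injective on $V_a$, we obtain $|D^*|\le2$. So either $Q=2$, or $Q=4$ and $|D|=2$. In the first case $\Sigma$ covers $V$, contrary to $V_a\ne0$. In the second, $V$ is covered by $V_a$, $V_a^x$ and three members of $\Sigma$. Then $V_b\subseteq V_a\cup V_a^x$, so $V_b$ is $V_a$ or $V_a^x$. This contradicts $|D|=2$.
\end{proof}

\begin{lem}\label{L5}
We have $q=2$, and $\bar K\cong\PGL_2(3)$ acts naturally on $\bar\Omega$ and $\bar\B$.
\end{lem}

\begin{proof}
Now $\Sigma$ covers $V$, and the $G$-orbits on $V\setminus\bar F$ are cosets of $\bar F$. If $v$ and $w$ are nonzero and lie in different members of $\Sigma$, then $v-w$ lies in a third member. So some conjugate of $G$ takes $v$ to $w$. Hence $\bar K$ is transitive on $V\setminus\{0\}$, and $2$-transitive on $\bar\Omega$ and $\bar\B$. If $q=2$, then $\bar K=S_4$, because $\bar G$ is not normal. Suppose that $q>2$.

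Let $P$ be the stabilizer of the point $0$ in $GE$. Then $P\cong E/F$ is elementary abelian of order $q$, and $P\cap E=1$. Each $e\in P\setminus\{1\}$ can be written as $y_e^{-1}v$ with $y_e\in G\setminus F$ and $v\in E\setminus F$. Write $G$ additively and put $\delta_e(x)=x^e-x$. Then $\delta_e(F)\le Z$, and by \eqref{ker}, $\delta_e$ induces a bijection $G/F\to\bar F$. Similarly, for fixed $x\in G\setminus F$, the map $e\mapsto\delta_e(x)+Z$ is a bijection $P\to\bar F$. Each $e\ne1$ fixes $q\ge3$ point classes, so the two actions of $\bar K$ are inequivalent by Lemma~\ref{L3}(ii).

Let $p$ be odd. Identify $V$ with $\bar F\times\bar F$ so that the factors are $\bar F^g$ and $\bar F$, and some $x\in G$ acts as $(u,w)\mapsto(u,u+w)$. Some $h\in H$ takes the diagonal $\bar F^{gx}$ to $\bar F$, so it acts as $(u,w)\mapsto(u-w,w)$. Then $(xh)^3$ acts as $-1$. Every complement to $V$ in $\bar K$ is therefore the centralizer of an involution inverting $V$, and these involutions are conjugate under $V$. So the two actions are equivalent, a contradiction.

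Let $p=2$, so $q\ge4$. By Lemma~\ref{L3}(i), $S$ maps injectively to $\bar G$. By $2$-transitivity, every nonzero coset of $Z$ contains the same number $\lambda\ge1$ of differences of $S$, and $k(k-1)=\lambda(q^2-1)$.

For $e\in P$, the map $x\mapsto x+x^e=2x+\delta_e(x)$ induces a homomorphism $\tau_e\colon G/F\to\bar F$. Each of the $q-1$ nonzero elements of $G/F$ lies in exactly one kernel $\ker\tau_e$. For each of the $q-1$ elements $e\ne1$, the kernel contains the coset of $y_e$, because $y_ee\in E$ has its square in $Z$. Hence for $e\neq1$ the image $I_e$ of $\tau_e$ has index $2$ in $\bar F$. Note that $e$ centralizes the preimage of $I_e$ in $F$.

By Lemma~\ref{L2}, if $s,t\in S$ and $\bar s-\bar t\in I_e\setminus\{0\}$, then $e$ fixes the classes of $\ell_s$ and $\ell_t$. Such pairs exist. On the labels of the lines, $e$ acts as $y\mapsto y+\delta_e(y)+c_e$. It follows that $e$ preserves every coset of $F$, and that its fixed classes lie in a single coset $C_e$. If $C\ne C_e$ is another coset, then $|S\cap C|\le2$, because $|\bar F:I_e|=2$. As $e$ has no fixed point in $S\cap C$, this set has $0$ or $2$ elements.

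The cosets $C_e$ are not all equal. Otherwise $P$ would be semiregular on a nonempty set $S\cap C$ of size $2$. Thus every coset of $F$ meets $S$ in $0$ or $2$ elements. Each nonzero element of $I_e$ is a difference within $S\cap C_e$, so $|I_e|=2$ and $q=4$. Now $k\le8$ and $k(k-1)=15\lambda$, so $k=6$ and $\lambda=2$.

Write $S=\{s_1,t_1,s_2,t_2,s_3,t_3\}$, where the pairs $\{s_i,t_i\}$ lie in three different cosets of $F$. The elements $\bar s_i-\bar t_i$ are the three nonzero elements of $\bar F$. Put $z=2(s_1-t_1)\in Z\setminus\{0\}$. Some $e\in P$ interchanges $s_1$ and $t_1$, so $z=\delta_e(t_1-s_1)$ and $2z=0$. By $2$-transitivity, the two differences in any nonzero coset of $Z$ differ by $z$. In particular, $2s_i=2t_i+z$ for all $i$.

Let $i\ne j$, and write $s_i-s_j+z=s-t$ with $s,t\in S$. As $G/F\cong\Z_2^2$, one of $s,t$ belongs to the $i$th pair and the other to the $j$th. If $s$ is in the $i$th pair, then $\bar s-\bar s_i=\bar t-\bar s_j$ forces $(s,t)=(s_i,s_j)$, which is absurd. So $s$ is in the $j$th pair, $t$ is in the $i$th, and $s_i+t+z=s_j+s$. If $t=s_i$, then $2t_i=s_j+s$. If $s=s_j$, then $s_i+t=2t_j$. Both contradict the Sidon property. Hence $s_i+t_i+z=s_j+t_j$ whenever $i\ne j$. But three elements cannot differ pairwise by the involution $z$.
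\end{proof}

\begin{lem}\label{L6}
Suppose that $\bar K$ has no nontrivial abelian normal subgroup. Then $\bar K=T\bar G$ is almost simple with socle $T$. Each of its actions on $\bar\Omega$ and $\bar\B$ is one of those in Theorem~\ref{Li}, and $T\ne M_{12}$.
\end{lem}

\begin{proof}
Let $L=T_1\times\dots\times T_r$ be a minimal normal subgroup, with nonabelian simple factors $T_i$. If $L\le\bar N$, then $[L,\bar G]\le L\cap\bar G=1$, contrary to Lemma~\ref{L1}(ii). So $\bar K=L\bar G$. Hence $L$ is the only minimal normal subgroup, and $\bar G$ is transitive on its factors. Every proper $\bar G$-invariant subgroup of $L$ lies in $\bar N$, since otherwise it would be nontrivial and normal in $\bar K$.

Suppose that $r>1$. Put $G_0=N_{\bar G}(T_1)$, and let $R$ be maximal among the proper $G_0$-invariant subgroups of $T_1$. We have $R\ne1$. This is clear if $G_0$ centralizes $T_1$. Otherwise $G_0$ induces an automorphism of prime order, whose fixed subgroup is nontrivial by Thompson's theorem on fixed-point-free automorphisms. The $\bar G$-conjugates of $R$ generate a proper subgroup of $L$, so $R\le\bar N$.

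For $1\ne u\in R$ and $x\in\bar G\setminus G_0$, we thus have $1\ne u^{-1}u^x\in\bar G$. If $r\ge3$, this element centralizes some factor $T_i$, and \eqref{TI} gives $L\le\bar N$, which is false. If $r=2$, comparing components in $(u^{-1}u^x)^x=u^{-1}u^x$ gives $u^2=1$. So $R$ is an abelian $2$-group. By maximality it is self-normalizing in $T_1$, hence a Sylow subgroup. This contradicts Burnside's normal complement theorem. Therefore $L=T$ is simple.

Let $\Delta\subseteq\bar\Omega$ be a minimal block with $|\Delta|>1$. It is an orbit of a subgroup $F\le\bar G$. The kernel on the block system contains $F$, and hence $T$. So the stabilizer of $\Delta$ is $TF$, and it is primitive on $\Delta$. It is also faithful on $\Delta$, since otherwise $T$ would be trivial on every block. Thus Theorem~\ref{Li} applies.

If $T=M_{12}$, then a fixed-point-free involution in $F$ commutes with an element of order $5$. By \eqref{TI}, this element normalizes $\bar G$, an abelian group of order $12$ or $24$. Hence it centralizes $\bar G$, contrary to Lemma~\ref{L1}(ii).

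It remains to show that $F=\bar G$. Let $x\in\bar G$. Suppose first that the action of $x$ on $T$ is induced by a permutation of $\Delta$. As $T$ has trivial centralizer in ${\rm Sym}(\Delta)$, this permutation commutes with $F$, so it lies in $F$. Hence $x\in F$.

Otherwise $T$ is $A_6$ of degree $6$, $\PSL_2(11)$ of degree $11$, or $\PSL_d(q)$ with $d\ge3$. An exceptional automorphism of $S_6$ fixes no $6$-cycle, and $\Z_{11}$ is self-centralizing in $\PGL_2(11)$. In the last case, the polarity defined by the trace form of $\F_{q^d}$ inverts $F$. Since $x$ centralizes $F$, some element of $\PGaL_d(q)$ must invert $F$. Write $q=p^f$. The normalizer of $F$ in $\PGaL_d(q)$ induces only the power maps with exponents $p^j$, $0\le j<df$. So $|F|$ divides both $p^j+1$ and $p^{df-j}+1$ for some $j$. Then $(q^d-1)/(q-1)\le q^{d/2}+1$, which is false.

Thus $\Delta=\bar\Omega$. The same argument applies to $\bar\B$.
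\end{proof}

We can now finish the argument.
\medskip

\noindent{\it Proof of Theorem~\ref{main2}.}
By Lemmas~\ref{L5} and \ref{L3}(iii), we may assume that Lemma~\ref{L6} applies. Suppose that the two actions of $\bar K$ are equivalent. Every group in Theorem~\ref{Li} other than $\PGL_2(q)$ (which includes $A_5=\PGL_2(4)$) has a nonidentity element with three fixed points. So Lemma~\ref{L3} gives case (iii).

Suppose that the actions are inequivalent. They have the same degree, and a $6$-cycle is not regular in the other action of $S_6$. So either $\bar K=\PSL_2(11)$ with degree $11$, or $\bar K=\PGL_d(q)$, $d\ge3$, acting on points and hyperplanes. By Lemma~\ref{L3}(i), $S$ maps injectively to $\bar G$. Fix point classes $a\ne a'$, and take $U$, $\theta$ and $\Lambda=\Lambda(a,a')\ne\emptyset$ as in Lemma~\ref{L2}.

Let $\bar K=\PSL_2(11)$. The derived subgroup $K'$ is $\PSL_2(11)$ or $\SL_2(11)$. It contains the perfect group $K_\alpha\cong A_5$, so it is $\PSL_2(11)$. The stabilizer of $a'$ in $K'$ is then perfect, so it acts trivially on $a'$, and $\theta$ is trivial. Hence $U$, which has order $6$, fixes some $b\in\Lambda$. But $\bar K_b\cong A_5$ has orbits of lengths $20,30,30,30$ on the ordered pairs of distinct point classes. So $|U|\le3$, a contradiction.

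Let $\bar K=\PGL_d(q)$. It has two orbits on $\bar\Omega\times\bar\B$. Thus $\Lambda$ contains all hyperplanes through both $a$ and $a'$, or all hyperplanes missing both. Let $c$ be a point of a hyperplane through $a$ and $a'$. A transvection with this axis and centre $c$ lies in $U$, and fixes exactly the hyperplanes through $c$. By Lemma~\ref{L2}, either all members of $\Lambda$ contain $c$ or none does.

If $d\ge4$, this fails for $c$ outside the line $aa'$. So $d=3$. Take for $c$ a third point of $aa'$. If $\Lambda$ contains the lines missing $a$ and $a'$, then all members of $\Lambda$ pass through $c$. In that case $q=2$, and $\Lambda$ does not consist of all lines. So the incidence between the classes is either that of $\PG(2,q)$, or the complement of that of $\PG(2,2)$.

In the first case, consider the paths $\alpha,\beta,\alpha',\beta',\alpha''$ in the incidence graph of $X$. They project to the ordered triangles of $\PG(2,q)$, and each is determined by its projection and its first point. Hence $K$ is transitive on these paths. For distinct $s_1,s_2,s_3\in S$, the points $0$, $s_1-s_2$, $s_3-s_2$ form a triangle of $X$. So $\alpha$ and $\alpha''$ are always collinear. By connectivity any two points are collinear. Thus $Z=1$, and case (ii) holds.

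In the second case, $\bar S$ is a $(7,4,2)$-difference set. After a translation and a choice of generator of $\bar G\cong\Z_7$, we have $S=\{0,s_1,s_2,s_4\}$ with $\bar s_i=i$. A transvection in $U$ with centre $a$ interchanges the two members of $\Lambda$, so $\theta(U)=\sg z$ has order $2$. By $2$-transitivity, the two differences of $S$ in any nonzero coset of $Z$ differ by $z$. The cosets $1$, $2$ and $4$ give
\[
s_2=2s_1+z,\qquad s_4=2s_2+z,\qquad s_1=2s_4+z.
\]
Hence $z=7s_1$, the group $G=\sg{s_1}$ has order $14$, and $S=\{0,s_1,9s_1,11s_1\}$. This is case (iv).
\hfill$\square$

\section{The proof of Theorem~\ref{main}}

It remains to treat quadratic sets. The Sylow argument below is modelled on work on quadratic APN functions \cite{Y12,DE14}, and the role of nonsquares is the same as in \cite{CH08}.

\begin{lem}\label{L7}
Let $S$ be quadratic. If $|G|$ is even, then all Singer groups of $X$ are conjugate. If $|G|$ is odd, then they are elementary abelian and form at most two conjugacy classes.
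\end{lem}

\begin{proof}
Let $V$, $W$ and $p$ be as in Lemma~\ref{quad}. Write $(x,u)$ for the point $\sigma(x)+u$, and $[y,w]$ for the line $\ell_{\sigma(y)+w}$, where $x,y\in V$ and $u,w\in W$. They are incident if and only if $u+w=x*y$. For $a,b\in V$ and $c\in W$, define the automorphism $\tau(a,b,c)$ by
\[
(x,u)\mapsto(x+a,\,u+x*b+c),\qquad [y,w]\mapsto[y+b,\,w+a*(y+b)-c].
\]
These automorphisms form a $p$-group $\H$. Two of them, $\tau(a,b,c)$ and $\tau(a',b',c')$, commute if and only if $a*b'=a'*b$. So the centre of $\H$ is $W=\{\tau(0,0,c):c\in W\}$.

Consider the endomorphisms $\lambda$ of $V$ for which some endomorphism $\lambda'$ satisfies $(\lambda x)*y=x*(\lambda'y)$ for all $x,y$. They form a ring. Since $*$ has no zero divisors, each nonzero $\lambda$ in this ring is injective. By Wedderburn's theorem the ring is a field, and the elements with $\lambda'=\lambda$ form a subfield $\F$.

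Every Singer group inside $\H$ contains $W$. It follows that the Singer groups inside $\H$ are exactly the normal subgroups
\[
G_\lambda=\{\tau(a,\lambda a,c):a\in V,\ c\in W\},\qquad\lambda\in\F^*.
\]
Here $G=G_{-1}$, and each $G_\lambda$ is elementary abelian if $p$ is odd. For $\mu\in\F^*$, the automorphism $(x,u)\mapsto(\mu^{-1}x,u)$, $[y,w]\mapsto[\mu y,w]$ conjugates $G_\lambda$ to $G_{\lambda\mu^2}$. Let $\Pi$ be a Sylow $p$-subgroup of $\aut X$ containing $\H$. It suffices to prove that every Singer group in $\Pi$ is some $G_\lambda$.

First let $H\le\Pi$ be a Singer group which normalizes $G_\lambda$, with $H\ne G_\lambda$. Let $M$ and $M'$ be the stabilizers of the point $(0,0)$ in $G_\lambda H$ and $\H$, respectively. Both are abelian and regular on the lines through $(0,0)$; for $M$ this is Lemma~\ref{norm}. Both lie in the stabilizer of $(0,0)$ in $N_\Pi(G_\lambda)$, which is a $p$-group acting faithfully on these lines by \eqref{faith}. A nontrivial central element $e$ of this $p$-group therefore lies in $M\cap M'$.

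Lemma~\ref{norm} now gives $G_\lambda\cap H=C_{G_\lambda}(e)=W$. So the Sidon set belonging to $G_\lambda$ is a transversal of $W$, and both $M$ and $M'$ act on it as the full group of translations of $G_\lambda/W$. Hence $M=M'$ and $H\le\H$.

Let $\Pi_1\ge\H$ be the stabilizer in $\Pi$ of the set $\{G_\lambda:\lambda\in\F^*\}$. The size of this set is prime to $p$. So every Singer group in $\Pi_1$ normalizes a member of the set, and thus belongs to the set. Consequently $N_\Pi(\Pi_1)=\Pi_1$, and $\Pi_1=\Pi$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{main}.}
We count the conjugacy classes of Singer groups of $X=\dev(S)$. If some Singer group gives a quadratic set, apply Lemma~\ref{L7}. In the odd case Lemma~\ref{norm} shows that $S$ itself is quadratic, because $G$ is conjugate to some $G_\lambda$, and $G_\lambda$ is normalized by $G_{-\lambda}\ne G_\lambda$.

Suppose that no Singer group gives a quadratic set, and that there is more than one Singer group. Then each of them satisfies (ii), (iii) or (iv) of Theorem~\ref{main2}. The case and the value of $q$ are determined by $|\Omega|$ and $k$. The Singer cyclic subgroups of $\PGL_3(q)$ are conjugate, and so are those of $\GL_2(q)$. So in each case there is a single class.
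\hfill$\square$
\medskip

\noindent{\it Proof of Corollary~\ref{CI}.}
Let $X$ be a balanced configuration which is a Cayley object of an abelian group $G$. Suppose that a line $\beta$ has a nontrivial stabilizer $F$ in $G$. For $x,y\in\beta$, the lines $\beta$ and $\beta+x-y$ both contain $x+F$, so they coincide. Hence $\beta$ is a coset of $F$, and its orbit supplies one line through $0$. A regular orbit of lines supplies $k$. So either $X$ is the development of a Sidon set, or its lines are the cosets of $k$ subgroups of order $k$ with pairwise trivial intersections.

(i) Let the Sylow $p$-subgroup be cyclic and nontrivial. If $X$ is connected and of the second type, then $p\mid k$, and all $k$ subgroups contain the unique subgroup of order $p$. This is impossible, so Theorem~\ref{main} applies. Its exceptional case is excluded by Lemma~\ref{quad}.

(ii) For the second type, the same argument shows that $k$ is a power of $2$. Then $k\ge4$, whereas $G$ has at most three involutions. So let $\dev(S)\cong\dev(T)$, with $0\in S\cap T$. Apply Theorem~\ref{main} to the connected components. It gives an isomorphism $\sg S\to\sg T$ taking $S$ to a translate of $T$. Every Sylow subgroup of $G$ is homocyclic, so this isomorphism extends to an automorphism of $G$.

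(iii) A noncyclic $p$-group with $p$ odd contains $\Z_p^2$. On this subgroup take two configurations: the nonvertical lines of $\F_p^2$, and the translates of the parabola $y=x^2$. They are isomorphic via $(x,y)\mapsto(x,y+x^2)$. The right translates of their lines form two isomorphic Cayley objects of the whole group. The lines through the identity are subgroups in the first object but not in the second. So no group automorphism takes one to the other.
\hfill$\square$
\medskip

These results do not give the full classification asked for in \cite{KKMM}. For abelian groups, the main question left open concerns configurations whose lines are cosets, so we close with the following case.

\begin{prob}
Does every elementary abelian $2$-group have the CI-property for balanced configurations?
\end{prob}

\end{document}
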